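\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Axis}{\operatorname{Axis}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{$\Aut$-invariant quasimorphisms from splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournier-Facio and Wade proved that many groups with features of negative curvature have an infinite-dimensional space of $\Aut$-invariant homogeneous quasimorphisms. We give a simpler proof of their theorem, in its full generality. The known proof passes through the acylindrical hyperbolicity of automorphism groups. We replace this by a single elementary theorem about groups acting on trees, in which the quasimorphisms are defined by a count that is visibly $\Aut$-invariant.
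\end{abstract}

\section{Introduction}

A real-valued function $f$ on a group $G$ is a \emph{quasimorphism} if $|f(gh)-f(g)-f(h)|$ is bounded independently of $g,h\in G$. It is \emph{homogeneous} if $f(g^n)=nf(g)$ for all $g\in G$ and $n\in\mathbb Z$, and \emph{$\Aut$-invariant} if $f\circ\phi=f$ for all $\phi\in\Aut(G)$.

Counting subwords produces many quasimorphisms on free groups \cite{Bro81}, and the method extends to groups acting on hyperbolic spaces \cite{EF97,Fuj98,BF02}. Such counts are usually destroyed by automorphisms, and Ab\'ert asked whether a non-abelian free group has any non-zero $\Aut$-invariant homogeneous quasimorphism \cite[Question 47]{Abe10}. Brandenbursky and Marcinkowski found examples in rank two \cite{BM19}, and Karlhofer found examples on many free products and graph products \cite{Kar23,Kar21}. Fournier-Facio and Wade then answered the question in all ranks, as part of the following theorem.

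\begin{thmA}[\cite{FFW23}; proved in Section \ref{s:proof}]\label{thm:main}
The $\Aut$-invariant homogeneous quasimorphisms on a finitely generated group $G$ form an infinite-dimensional space in each of these cases:
\begin{enumerate}
\item $G$ is hyperbolic and non-elementary;
\item $G$ is non-elementary and hyperbolic relative to a collection $\PP$ of finitely generated subgroups, none of which is relatively hyperbolic;
\item $G$ has infinitely many ends;
\item $G$ is not virtually abelian, and is a graph product of finitely generated abelian groups over a finite graph.
\end{enumerate}
\end{thmA}

Their proof, the only one we know of, builds quasimorphisms on $\Aut(G)$ by the method of Bestvina and Fujiwara \cite{BF02} and pulls them back to $G$. Most of the work lies in the acylindrical hyperbolicity of the relevant automorphism groups. For Items 1--3 this is due to Genevois and Horbez \cite{GH21} (see also \cite{Gen19}), who use JSJ decompositions, limiting actions on real trees and projection complexes. For Item 4 it is the subject of a memoir of Genevois \cite{Gen24}.

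In this note we work with $G$ itself and with one splitting of it, which need not be canonical in any way.

\begin{thmA}[Proved in Sections \ref{s:persistent} and \ref{s:counting}]\label{thm:tree}
Let a finitely generated group $G$ act minimally, and without fixing an end, on a simplicial tree $T$ whose vertices have valence at least $3$. Assume that:
\begin{enumerate}[(i)]
\item edge stabilizers are finitely generated;
\item there are two edges whose stabilizers have finite intersection;
\item there is a finite subtree $F$ such that, for every edge stabilizer $E$ and every $\phi\in\Aut(G)$, the group $\phi(E)$ preserves a subtree that contains no translate of $F$.
\end{enumerate}
Then the space of $\Aut$-invariant homogeneous quasimorphisms on $G$ is infinite-dimensional.
\end{thmA}

For example, (iii) holds with $F$ a tripod if each $\phi(E)$ preserves a vertex, an edge or a line. The proof of Theorem \ref{thm:tree} uses only basic facts about trees. We regard the halfspaces of $T$ as subsets of $G$, so that automorphisms can be applied to them. The main step is to find a \emph{persistent} pair of nested halfspaces: after any automorphism is applied to the pair, some halfspace of $T$ still lies between its two members. Counting the automorphic images of such a pair along the axis of an element then gives a quasimorphism.

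To deduce Theorem \ref{thm:main} it remains to find a splitting. In Item 3 it comes from Stallings' theorem, and in Item 4 from any vertex of the graph. In Items 1 and 2 it comes from the theorem of Paulin and Rips and its relative version, unless $\Out(G)$ is finite, which is an easy case. This existence statement is our only use of Rips theory, and we use neither JSJ decompositions nor projection complexes. We do not recover the acylindrical hyperbolicity of $\Aut(G)$, but the method does give some further groups:

\begin{corA}[Proved in Section \ref{s:outlook}]\label{cor:poly}
A finitely generated acylindrically hyperbolic group that splits non-trivially over a virtually polycyclic subgroup has an infinite-dimensional space of $\Aut$-invariant homogeneous quasimorphisms.
\end{corA}

Several ideas below come from earlier work. The closest relative of a persistent pair, and the source of the name, is the \emph{persistence of long intersections} of \cite{GH21}, which is established there by a limiting argument. Our extremal argument is modelled instead on Whitehead's cut vertex lemma (see \cite{Sta99}). Halfspaces of different splittings are compared as subsets of the group in \cite{SS00}. Counting nested configurations is familiar from \cite{Bow98} and \cite{FFT19}. Words with rapidly growing exponents are used for linear independence in \cite{BF02}, and sequences of block lengths are used to detect orientation in \cite{Kar23}. Two short reductions in Section \ref{s:proof} are taken from \cite{FFW23}, and are marked as such. \\

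\textbf{Outline:} Section \ref{s:prelim} fixes conventions. We construct a persistent pair in Section \ref{s:persistent} and the quasimorphisms in Section \ref{s:counting}. Theorem \ref{thm:main} is deduced in Section \ref{s:proof}, and Section \ref{s:outlook} discusses acylindrically hyperbolic groups.

\section{Quasimorphisms and trees}\label{s:prelim}

If $f$ is a quasimorphism, then $g\mapsto\lim f(g^n)/n$ is a homogeneous quasimorphism, the \emph{homogenisation} of $f$. Homogeneous quasimorphisms are constant on conjugacy classes \cite[Section 2.2]{Cal09}.

Until the end of Section \ref{s:counting}, let $G$, $T$ and $F$ be as in Theorem \ref{thm:tree}. We allow inversions, and edge stabilizers are always pointwise stabilizers. Subtrees are non-empty. As $G$ is finitely generated and the action is minimal, there are finitely many orbits of edges, and every edge lies on the axis of a hyperbolic element \cite{Ser80}.

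Removing an edge divides the vertices of $T$ into two \emph{halfspaces} $h$ and $h^c$. We write $G_h$ for the stabilizer of $h$, which is the stabilizer of the edge. For halfspaces $h\supseteq k$, let $[h,k]$ be the segment joining the midpoints of their edges. A \emph{forward halfspace} of an oriented line is a halfspace whose edge is on the line and which contains its positive end. If $gh\subsetneq h$, then $g$ is hyperbolic and $h$ is a forward halfspace of $\Axis(g)$, oriented in the direction of translation. The next lemma is standard.

\begin{lemma}\label{lem:tree}
Let $h$ and $k$ be halfspaces.
\begin{enumerate}[(a)]
\item There is $g\in G$ with $gk\subsetneq h$. In particular $h$ contains a translate of every finite subtree.
\item If $h\cap k$ is non-empty, then it contains a halfspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose hyperbolic elements $a,b$ whose attracting ends $a^+,b^+$ lie in $h$ and $k^c$ respectively. As no end is fixed, there is $y\in G$ with $ya^-\neq b^-$. For large $n$ the element $x=b^ny$ sends $a^-$ into $k^c$. Then $a^-$ is not an end of $x^{-1}k$, so $a^mx^{-1}k\subsetneq h$ for large $m$.

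(b) This is clear if $h$ and $k$ are nested. Otherwise $h^c\subsetneq k$. The vertex of $k$ adjacent to $k^c$ has at least two branches inside $k$, and only one of them meets $h^c$.
\end{proof}

Fix a vertex $v$. Enlarging $F$, we may assume that $v$ is a vertex of $F$ and not a leaf. Call a subtree \emph{thin} if it contains no translate of $F$. Each leaf of $F$ lies in one of the two halfspaces defined by its edge in $F$; call these halfspaces $k_1,\dots,k_r$. They are pairwise disjoint and do not contain $v$. For every $x\in G$:
\begin{align}
&\text{if $Z$ is thin, then some $xk_i$ is disjoint from $Z$;}\label{eq:K1}\\
&\text{if a halfspace $h$ contains $xv$, then some $xk_i$ is properly contained in $h$.}\label{eq:K2}
\end{align}
Indeed, a subtree that meets every $xk_i$ contains all the leaves of $xF$. For \eqref{eq:K2}, at least two branches at $xv$ contain one of the $xk_i$, and only one branch meets $h^c$.

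\section{Persistent pairs}\label{s:persistent}

For a halfspace $h$ put $U(h)=\{x\in G: xv\in h\}$. This set is non-empty by Lemma \ref{lem:tree}, and $U(gh)=gU(h)$. For $A,S\subseteq G$ put $\partial_SA=\{x\in A: xs\notin A\text{ for some }s\in S\}$. If $S$ is finite, then
\begin{equation}\label{eq:boundary}
\partial_SU(h)\text{ is a finite union of cosets }G_hx_i,
\end{equation}
because $x\in\partial_SU(h)$ exactly when $x^{-1}h$ is one of the finitely many halfspaces that contain $v$ but not all of $Sv$.

\begin{lemma}\label{lem:connected}
There is a finite symmetric generating set $S$ of $G$ such that every $U(h)$ spans a connected subgraph of the Cayley graph.
\end{lemma}

\begin{proof}
Start with any finite symmetric generating set $S_0$. Every element of $U(h)$ is joined inside $U(h)$ to $\partial_{S_0}U(h)=\bigcup G_hx_i$. This union becomes connected when we add the generators $x_i^{-1}yx_j$, where $y$ runs through a finite symmetric generating set of $G_h$ containing $1$. Do this for one $h$ in each orbit.
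\end{proof}

Fix such an $S$. The group $\Gh=G\rtimes\Aut(G)$ acts on the set $G$ by $(g,\phi)\cdot x=g\phi(x)$, and its normal subgroup $G$ acts by left translations. A \emph{twisted halfspace} is a subset of $G$ of the form $\gamma U(h)$ with $\gamma\in\Gh$.

\begin{lemma}\label{lem:far}
Let $C$ be a twisted halfspace. There are a thin subtree $Z$ and a number $R$ such that every halfspace $k$ at distance more than $R$ from $Z$ satisfies
\begin{equation}\label{eq:side}
U(k)\subseteq C\quad\text{or}\quad U(k)\subseteq C^c.
\end{equation}
Moreover, every halfspace contains a halfspace $k$ satisfying \eqref{eq:side}, and $U(k)\subseteq C$ for some $k$.
\end{lemma}

\begin{proof}
Write $C=\gamma U(h)$ with $\gamma=(g,\phi)$. Then $\partial_SC=\gamma\,\partial_{\phi^{-1}(S)}U(h)$. By \eqref{eq:boundary} this is a finite union of right cosets of $\gamma G_h\gamma^{-1}\leq G$. By (iii) that group preserves a thin subtree $Z$, so $(\partial_SC)v$ lies within some distance $R$ of $Z$. If $k$ is further from $Z$ than this, the connected set $U(k)$ misses $\partial_SC$, and \eqref{eq:side} follows.

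If $Z$ met every halfspace contained in a halfspace $h'$, it would contain $h'$, and hence a translate of $F$. So $h'$ contains a halfspace disjoint from $Z$, and therefore one at distance more than $R$ from $Z$.

Finally choose $y\in G$ with $yh^c\subseteq h$. Then $y'=\gamma y\gamma^{-1}\in G$ satisfies $y'C^c\subseteq C$. So if $k$ satisfies \eqref{eq:side}, then $C$ contains $U(k)$ or $U(y'k)$.
\end{proof}

For twisted halfspaces $A$ and $B$, write
\[
A\leq B\quad\text{if $A\setminus B$ contains no twisted halfspace.}
\]
This relation is $\Gh$-invariant, and is reversed by taking complements. By Lemma \ref{lem:far}, it holds if and only if $A\setminus B$ contains no set $U(k)$. It is also transitive. Indeed, if $A\setminus C$ contains $U(k)$, we can shrink $k$ so that $U(k)$ lies in $B$ or in $B^c$, and then $U(k)$ lies in $B\setminus C$ or in $A\setminus B$. We write $A<B$ if $A\leq B$ and $B\not\leq A$.

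By Lemma \ref{lem:tree}(b), $U(h)\leq U(k)$ if and only if $h\subseteq k$. From now on we write $h$ for $U(h)$ in inequalities. The word ``halfspace'' on its own still means a halfspace of $T$.

\begin{definition}
A pair of halfspaces $(p,q)$ is \emph{persistent} if for every $\gamma\in\Gh$ there is a halfspace $m$ with $\gamma p>m>\gamma q$.
\end{definition}

If $(p,q)$ is persistent, then so are its $G$-translates, the reversed pair $(q^c,p^c)$, and every pair $(p,q')$ with $q'\subseteq q$.

\begin{proposition}\label{prop:persistent}
There exists a persistent pair.
\end{proposition}

\begin{proof}
Let $C$ be a twisted halfspace. We first show that
\begin{equation}\label{eq:list}
(sk_j)^c\geq x^{-1}C\geq k_i\qquad\text{for some $x\in G$, $s\in S\cup\{1\}$ and $1\leq i,j\leq r$.}
\end{equation}
Call a halfspace $k$ \emph{white} if $k\leq C$, \emph{black} if $k\leq C^c$, and \emph{mixed} if it is neither. Halfspaces inside a white one are white, and likewise for black. By the definition of $\leq$, a mixed halfspace contains both a white and a black one. Let $Z$ and $R$ be given by Lemma \ref{lem:far}, so that mixed halfspaces are at distance at most $R$ from $Z$. We choose a connected set $Y\subseteq G$ as follows.
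\begin{itemize}
\item If no halfspace disjoint from $Z$ is mixed, let $Y=G$.
\item Otherwise let $Y=U(h)$, where $h$ is a mixed halfspace as far as possible from $Z$. Then no halfspace properly contained in $h$ is mixed.
\end{itemize}
Call $x\in Y$ white if some $xk_i$ is white, and black if some $xk_i$ is black. Every $x\in Y$ has at least one colour, by \eqref{eq:K1} in the first case and by \eqref{eq:K2} in the second.

Both colours occur in $Y$. Indeed, there is a white halfspace $k$ with $U(k)\subseteq Y$, by Lemma \ref{lem:far} in the first case and because $h$ is mixed in the second. Every element of $U(k)$ is white by \eqref{eq:K2}. The same argument applies to black. As $Y$ is connected, there are $x$ and $s\in S\cup\{1\}$ such that $x$ is white and $xs$ is black. So $xk_i\leq C$ and $xsk_j\leq C^c$ for some $i,j$, which is \eqref{eq:list}.

As $C$ varies, only finitely many pairs $((sk_j)^c,k_i)$ occur in \eqref{eq:list}. List them as $p_1\supseteq q_1,\dots,p_n\supseteq q_n$. By Lemma \ref{lem:tree}(a) there are $g_1,\dots,g_n\in G$ and halfspaces $p,q$ with
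\[
p\supsetneq g_1p_1\supseteq g_1q_1\supsetneq g_2p_2\supseteq\dots\supseteq g_nq_n\supsetneq q.
\]
Thus for every twisted halfspace $C$ there is $g\in G$ with $p>gC>q$. Given $\gamma\in\Gh$, apply this to $C=\gamma^{-1}p$. We get $\gamma p>(\gamma g\gamma^{-1})p>\gamma q$, and $\gamma g\gamma^{-1}\in G$.
\end{proof}

\section{Counting quasimorphisms}\label{s:counting}

Let $(p,q)$ be a persistent pair. A \emph{copy} of it is a pair $(\gamma p,\gamma q)$ with $\gamma\in\Gh$. For twisted halfspaces $A$ and $B$, let $c(A,B)$ be the supremum of the lengths $n$ of chains of copies
\[
A\geq\gamma_1p>\gamma_1q\geq\gamma_2p>\dots>\gamma_nq\geq B,
\]
or $0$ if there is no such chain. Define
\[
\rho(g)=\sup_{A,\ n\geq1}\frac{c(A,g^nA)}{n},\qquad f(g)=\rho(g)-\rho(g^{-1}).
\]
Since $c$ is $\Gh$-invariant and $\phi(g^nA)=\phi(g)^n\phi(A)$, the function $\rho$ is $\Aut$-invariant.

\begin{proposition}\label{prop:qm}
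The function $\rho$ is finite, and $f$ is an $\Aut$-invariant homogeneous quasimorphism. If $\rho(g)>0$, then $g$ is hyperbolic and some copy of $(p,q)$ lies between two forward halfspaces of $\Axis(g)$.
\end{proposition}

\begin{proof}
For distinct vertices $x,y$, let $h_1\supsetneq\dots\supsetneq h_d$ be the halfspaces containing $y$ but not $x$, and put $c(x,y)=c(h_1,h_d)$. Put $c(x,x)=0$. Given a chain of $n$ copies from $h_1$ to $h_d$, persistence gives halfspaces $m_i$ with $\gamma_ip>m_i>\gamma_iq$. These are distinct members of the list $h_1,\dots,h_d$, so $c(x,y)\leq d(x,y)$. Furthermore
\begin{equation}\label{eq:additive}
c(x,z)+c(z,y)\leq c(x,y)\leq c(x,z)+c(z,y)+2\qquad\text{for }z\in[x,y].
\end{equation}
The first inequality holds because chains can be concatenated. For the second, suppose that $z$ lies in exactly the first $e$ of the $m_i$. Then the first $e-1$ copies form a chain for $(x,z)$, and the last $n-e-1$ form a chain for $(z,y)$.

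So $c(x,y)-c(y,x)$ is $G$-invariant, antisymmetric, and additive along geodesics up to an error of $2$. Geodesic triangles are tripods, so $g\mapsto c(v,gv)-c(v,g^{-1}v)$ is a quasimorphism. We show that $f$ is its homogenisation, by proving that $\rho(g)$ equals
\[
\lambda(g)=\lim_{n\to\infty}\frac{c(v,g^nv)}{n}.
\]
By \eqref{eq:additive}, changing $v$ changes the numerator by a bounded amount. Hence $\lambda(g)=0$ if $g$ has bounded orbits. If $g$ is hyperbolic, we may take $v$ on its axis. The limit then exists by superadditivity, and equals $\lim c(m,g^nm)/n$ for any forward halfspace $m$ of the axis. In both cases $\lambda(g)\leq\rho(g)$.

Conversely, suppose that there is a chain of $e\geq1$ copies from $A$ to $g^nA$. Its translates by powers of $g^n$ concatenate. Choose a halfspace $m$ inside the first copy, as above. Then $m>g^nA>g^nm$, so $g$ is hyperbolic and $m$ is a forward halfspace of its axis. Also $c(m,g^{nj}m)\geq ej-1$ for all $j\geq1$. Thus $\lambda(g)\geq e/n$, which proves that $\lambda=\rho$. The last assertion follows by taking $j=2$.
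\end{proof}

To finish, we need pairs that no automorphism can turn around. Here we use (ii) for the first time.

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Take a persistent pair $(h,k)$. By (ii) and Lemma \ref{lem:tree}(a), we can shrink $k$ so that $G_h\cap G_k$ has finite order $\nu$. Choose $w,t\in G$ such that $wh$ and $th$ are disjoint and contained in $k$. Call the translates of $[h,wh]$ and $[h,th]$ \emph{steps}, and let $L$ be the larger of their two lengths. The halfspaces at the ends of a step form a persistent pair, in either direction. The axis of a positive word in $w$ and $t$ is a concatenation of steps, which spell the word periodically. Note that $t\Axis(w)\neq\Axis(w)$, since the edge of $th$ is not on $\Axis(w)$. Fix
\[
M=3L^2,\qquad K=\nu M+3L,\qquad N>M+2(K+L),
\]
with $N$ an integer.

We first recall a standard commutator argument (compare \cite[Section 2.3]{GH21}):
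\begin{itemize}
\item[$(*)$] If $y\in G$ is hyperbolic with translation length at most $M$, and $\Axis(y)$ overlaps a translate of $\Axis(w)$ in length at least $K$, then the two lines coincide.
\end{itemize}
After conjugating and inverting $y$, we may assume that the translate is $\Axis(w)$ and that $y$ and $w$ move the overlap in the same direction. The elements $w^{-1}y^{-s}wy^s$ with $0\leq s\leq\nu$ all fix the first step of $\Axis(w)$ that is contained in the overlap. So two of them are equal. Hence a positive power of $y$ commutes with $w$, and $(*)$ follows.

For $j\geq1$ put
\[
u_j=w^{N^{3j}}\,t\,w^{N^{3j-1}},\qquad g_j=u_j\,t\,w^{N^{3j-2}}\,t.
\]
Let $\rho_j$ and $f_j$ be the functions associated with the persistent pair $(h,u_jh)$. Since $u_jh\supseteq g_jh$, we have $\rho_j(g_j)\geq1$.

\begin{claim}
If $i\leq j$, $\epsilon=\pm1$ and $\rho_j(g_i^\epsilon)>0$, then $i=j$ and $\epsilon=1$.
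\end{claim}

The claim gives $f_j(g_j)\geq1$, and $f_j(g_i)=0$ for $i<j$. So the $f_j$ are linearly independent, and it only remains to prove the claim.

Let $\ell$ be the oriented axis of $g_i^\epsilon$. By Proposition \ref{prop:qm}, some copy $(\gamma h,\gamma u_jh)$ lies between two forward halfspaces of $\ell$. Let $\phi$ be the automorphism $x\mapsto\gamma x\gamma^{-1}$ of $G$. Put $a=N^{3j}$ and $b=N^{3j-1}$, and let $y_s$ be the prefix of length $s$ of the word $u_j=w^atw^b$. Choose a halfspace $m$ with $\gamma h>m>\gamma k$, and put $m_s=\phi(y_s)m$. Then
\[
\gamma y_sh>m_s>\gamma y_{s+1}h\qquad(0\leq s\leq a+b),
\]
so $m_0\supsetneq\dots\supsetneq m_{a+b}$ are forward halfspaces of $\ell$.

Each segment $[m_s,m_{s+1}]$ has length at most $M$. Indeed, suppose that it contains $d$ of the steps of $\ell$. Applying $\gamma^{-1}$ and using the persistence of these steps, we find $d$ distinct halfspaces strictly between $y_sh$ and $y_{s+2}h$. Hence $d<2L$, and the length is at most $(d+2)L\leq M$.

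Put $w'=(w^at)w(w^at)^{-1}$. The segments $I=[m_0,m_a]$ and $J=[m_{a+1},m_{a+b}]$ of $\ell$ have lengths at least $a$ and $b-1$, and are at distance at most $M$ from each other. They lie on the axes of $\phi(w)$ and $\phi(w')$ respectively, and both elements have translation length at most $M$.

Now divide $\ell$ into \emph{blocks}, the maximal runs of $w$-steps, separated by single $t$-steps. The \emph{size} of a block is its number of steps. In the direction of translation of $g_i$, the sizes are $N^{3i},N^{3i-1},N^{3i-2}$, repeated cyclically. Each block has length at least $N>K$ and lies on a translate of $\Axis(w)$, and consecutive blocks lie on different translates. As $I$ is longer than $2K+L$, it overlaps some block $I'$ in length at least $K$. By $(*)$ it cannot do so for a neighbour of $I'$ as well. So $I$ extends beyond $I'$ by at most $K+L$ at each end. In the same way $J$ determines a block $J'$.

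We have $I'\neq J'$. Otherwise, by $(*)$, the elements $\phi(w)$ and $\phi(w')$ would have the same axis. It would be a translate of $\Axis(w)$, whose pointwise stabilizer is finite, so they would have a common non-trivial power. Then so would $w$ and $w'$, whose axes are different.

The distance between $I'$ and $J'$ is at most $M+2(K+L)<N$. So $J'$ is the block immediately after $I'$ along $\ell$. Their lengths satisfy
\[
|I'|\geq N^{3j}-2(K+L)>LN^{3j-1},\qquad |J'|\geq N^{3j-1}-1-2(K+L)>LN^{3j-2}.
\]
As $i\leq j$, the first inequality forces $i=j$, and $I'$ has size $N^{3j}$. By the second, the next block $J'$ has size $N^{3j-1}$ rather than $N^{3j-2}$. Hence $\epsilon=1$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

If the Bass--Serre tree of a non-trivial one-edge splitting is not a line, we erase its vertices of valence two before applying Theorem \ref{thm:tree}. This does not change the edge stabilizers. A subgroup that fixed a vertex will still preserve a vertex or an edge.

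\subsection{Infinitely-ended and relatively hyperbolic groups}

\begin{proposition}\label{prop:ends}
Theorem \ref{thm:tree} applies to every finitely generated group that is not virtually cyclic and splits non-trivially over a finite subgroup.
\end{proposition}

\begin{proof}
Let $T$ be the Bass--Serre tree of a one-edge splitting. If $T$ is a line or $G$ fixes an end, then any two edge stabilizers lie in a third. Having the same finite order, they all coincide. The quotient of $G$ by this finite group acts freely on oriented edges, so it embeds in the infinite dihedral group $D_\infty$, a contradiction. Conditions (i) and (ii) are clear, and (iii) holds because a finite group preserves a vertex or an edge.
\end{proof}

Now let $G$ be finitely generated and hyperbolic relative to a finite collection $\PP$ of finitely generated subgroups. We allow $\PP$ to be empty. Assume that $G$ is non-elementary: it is not virtually cyclic, and the members of $\PP$ are proper. A subgroup is \emph{parabolic} if it is conjugate into a member of $\PP$, and \emph{elementary} if it is parabolic or virtually cyclic (possibly finite). Recall that $G$ has finite center and is finitely presented relative to $\PP$, and that each infinite elementary subgroup lies in a unique maximal one, which is proper and almost malnormal \cite{Osi06,GL15}. We quote three results.
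\begin{enumerate}[(R1)]
\item If the members of $\PP$ are infinite and not relatively hyperbolic, then $\Aut(G)$ permutes their conjugacy classes \cite{DS05,MO12}.
\item If infinitely many outer automorphisms preserve the conjugacy class of each member of $\PP$, then $G$ splits non-trivially over an elementary subgroup, with each member of $\PP$ fixing a vertex \cite[Theorem 1.5]{GL15}. For hyperbolic groups this is Paulin's theorem combined with Rips theory \cite{Pau91,BF95}.
\item A finitely generated group quasi-isometric to $G$ is again non-elementary relatively hyperbolic \cite{Dru09}. Such a group has an infinite-dimensional space of homogeneous quasimorphisms \cite{EF97,Fuj98}.
\end{enumerate}

\begin{proposition}\label{prop:rh}
If no member of $\PP$ is relatively hyperbolic, then the space of $\Aut$-invariant homogeneous quasimorphisms on $G$ is infinite-dimensional.
\end{proposition}

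\begin{proof}
We may discard the virtually cyclic members of $\PP$, so that (R1) applies.

Suppose first that $\Out(G)$ is finite. Then $\Aut(G)$ is quasi-isometric to $G$, so it has an infinite-dimensional space of homogeneous quasimorphisms by (R3). As in \cite{FFW23}, pull these back along $G\to\Inn(G)\leq\Aut(G)$. The results are $\Aut$-invariant, because homogeneous quasimorphisms on $\Aut(G)$ are constant on conjugacy classes. The pullback is injective, by homogeneity and because $\Inn(G)$ has finite index.

Suppose now that $\Out(G)$ is infinite. By (R1) and (R2), $G$ acts without a global fixed point on a tree with elementary edge stabilizers, and each member of $\PP$ fixes a vertex.

We can make the edge stabilizers finitely generated by Dunwoody's resolution \cite{Dun85}, as follows. By relative finite presentation, $G$ is the fundamental group of a $2$-complex $X$ obtained by adding finitely many simplices to disjoint complexes $X_P$ with $\pi_1X_P=P$, for $P\in\PP$. Map the universal cover of $X$ equivariantly to the tree, collapsing each lift of each $X_P$ to a vertex, so that the preimages of midpoints of edges are unions of disjoint tracks. These tracks have compact image in $X$, so their stabilizers are finitely generated. Each member of $\PP$ fixes a vertex of the dual tree. The dual tree maps equivariantly to the original one, so it has elementary edge stabilizers and no global fixed point.

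Passing to the minimal subtree and collapsing edges, we obtain a one-edge splitting with tree $T$ and finitely generated elementary edge group $E$. If $E$ is finite, Proposition \ref{prop:ends} applies. Otherwise choose $g$ outside the maximal elementary subgroup containing $E$. By almost malnormality $E\cap gEg^{-1}$ is finite, which is (ii). For the same reason $E$ and $gEg^{-1}$ lie in no common edge stabilizer, so $T$ is not a line and no end is fixed. Finally, by (R1) every $\phi(E)$ is parabolic or virtually cyclic. It therefore preserves a vertex, an edge or a line, which gives (iii). So Theorem \ref{thm:tree} applies.
\end{proof}

\subsection{Graph products}

An element of a graph product is represented by a word whose letters, or \emph{syllables}, are non-trivial elements of vertex groups. A \emph{shuffle} swaps two consecutive syllables that belong to adjacent vertices. A word is \emph{reduced} if shuffles cannot bring together two syllables of the same vertex. Two reduced words for the same element differ by shuffles \cite{Gre90}.

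\begin{lemma}\label{lem:gp}
Let $H\not\cong D_\infty$ be a graph product of non-trivial finitely generated groups over a finite graph $\Gamma$ with at least two vertices and connected complement. Then Theorem \ref{thm:tree} applies to $H$. Moreover $H$ has trivial center and is not a non-trivial direct product.
\end{lemma}

\begin{proof}
Choose a vertex $u$, with vertex group $H_u$. Let $E$ be generated by the vertex groups of the neighbours of $u$, and $H'$ by all vertex groups other than $H_u$. Then $H=H'*_E(E\times H_u)$, where $E$ is finitely generated and proper in both factors. In particular $H$ fixes no end of the Bass--Serre tree $T$.

Take a walk $u=u_0,u_1,\dots,u_n=u$ in the complement of $\Gamma$ that visits every vertex, and let $g=a_0\cdots a_n$ with $1\neq a_i\in H_{u_i}$. We show that $E\cap gEg^{-1}=1$. Suppose that $xg=gy$, where $x,y\in E$ are written as reduced words. Both concatenations are reduced, so they differ by shuffles. Shuffles preserve the order of syllables whose vertices are equal or non-adjacent. In both words, $a_0$ is the first syllable of $u$, and $a_{i+1}$ is the first syllable of $u_{i+1}$ after $a_i$. By induction, the shuffles carry each $a_i$ to itself. So a syllable of $x$ would have to pass every $a_i$, including one of its own vertex. Hence $x=1$.

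This proves (ii). It also shows that $T$ is not a line: otherwise $E$ would have index two in both factors, so it would be normal, hence trivial, and $H\cong D_\infty$.

Let $F$ be a finite subtree containing a tripod and two edges whose stabilizers intersect trivially. The centralizer of any $z\neq1$ preserves the axis of $z$, the edge inverted by $z$, or the fixed subtree of $z$. None of these contains a translate of $F$. Since $\phi(E)$ centralizes $\phi(a_0)\neq1$, condition (iii) holds.

Finally, $H$ acts faithfully, minimally and without fixed end, so each non-trivial normal subgroup also acts minimally \cite[Lemme 4.4]{Tit70}. By the previous paragraph such a subgroup has trivial centralizer. This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:gp}
In the situation of Item 4 of Theorem \ref{thm:main}, the space of $\Aut$-invariant homogeneous quasimorphisms on $G$ is infinite-dimensional.
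\end{proposition}

\begin{proof}
Discard the trivial vertex groups. The components of the complement graph give a decomposition $G=H_0\times H_1\times\dots\times H_n$, where $H_0$ is abelian and each other factor is either $D_\infty$ or as in Lemma \ref{lem:gp}. As $G$ is not virtually abelian, we may assume that $H_1$ is as in the lemma. For $i\geq1$ the group $H_i$ has trivial center and is directly indecomposable. So $H_0$ is the center of $G$. Pulling back along a quotient by a characteristic subgroup is injective and preserves $\Aut$-invariance, so we may assume that $H_0=1$.

Every automorphism $\phi$ permutes the factors. Indeed, $\phi(H_i)$ is the centralizer of $\phi(\prod_{j\neq i}H_j)$, and a centralizer in a direct product is the product of its intersections with the factors. Being indecomposable, $\phi(H_i)$ lies in a single factor. Equality follows by considering $\phi^{-1}$.

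We conclude by summing over factors, as in \cite{FFW23}. Choose an isomorphism $\theta_i\colon H_i\to H_1$ for each $H_i$ isomorphic to $H_1$. If $f$ is an $\Aut$-invariant homogeneous quasimorphism on $H_1$, then $(x_1,\dots,x_n)\mapsto\sum_if(\theta_i(x_i))$, summed over these $i$, is one on $G$. It restricts to $f$ on $H_1$. Now apply Lemma \ref{lem:gp}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}
Item 2 is Proposition \ref{prop:rh}, and Item 1 is its special case $\PP=\emptyset$. A finitely generated group with infinitely many ends is not virtually cyclic, and splits non-trivially over a finite subgroup \cite{Sta71}. So Item 3 follows from Proposition \ref{prop:ends}. Item 4 is Proposition \ref{prop:gp}.
\end{proof}

\section{Outlook}\label{s:outlook}

Fournier-Facio and Wade ask whether the conclusion of Theorem \ref{thm:main} holds for every finitely generated acylindrically hyperbolic group \cite[Section 6.1]{FFW23}. Corollary \ref{cor:poly} is a special case.

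\begin{proof}[Proof of Corollary \ref{cor:poly}]
Consider a one-edge splitting over a virtually polycyclic group $E$. If its tree were a line or had a fixed end, then $G$ would be an extension of $E$ by a subgroup of $D_\infty$, or an ascending HNN extension of $E$. It would then be amenable, which it is not. If $E\cap gEg^{-1}$ were infinite for all $g\in G$, then $E$ would be acylindrically hyperbolic \cite[Corollary 1.5]{Osi16}. So (ii) holds. A virtually polycyclic group is finitely generated, and preserves a vertex, an edge or a line in any tree on which it acts. So (i) and (iii) hold too.
\end{proof}

Condition (iii) was used only to produce the persistent pair. We do not know whether it can be removed from Theorem \ref{thm:tree}.

\end{document}
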